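\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcounter{rem}
\newcommand{\rem}[1]{\medskip\refstepcounter{rem}\noindent\textbf{Remark \therem\ - #1:}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Exact Carrier-by-Carrier Conditions for\\ Asynchronous Iterative Waterfilling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the convergence of totally asynchronous iterative waterfilling on Gaussian frequency-selective interference channels. The standard condition, due to Scutari, Palomar and Barbarossa, replaces each cross gain by its maximum over the band. We prove a convergence theorem that contains theirs and, with $Q$ users, can tolerate gains larger by a factor $(Q-1)/2$. We then give two converses. First, when delays may vary from carrier to carrier, an explicit index of the interference matrices is the exact threshold for convergence in all games having those matrices. Second, for the original algorithm, we classify the strict convergence conditions that test each carrier separately and do not depend on the labels or the number of the users. The maximal ones form a single family, indexed by $s\in[1,\infty]$: for the interference matrix $S$ of every carrier, the $\ell_s$ numerical radius of $S+S^2+\cdots$ must be less than one. In particular, $\|S\|_s<1/2$ on every carrier suffices, and the constant $1/2$ is optimal for every $s$.
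\end{abstract}

\section{Introduction and Motivation}

We consider $Q$ links that share $N$ carriers and treat interference as noise. Each link maximizes its own rate under a power budget and a spectral mask, so its best response to the others is a waterfilling allocation. Repeating these responses gives the Iterative WaterFilling Algorithm (IWFA) of Yu, Ginis and Cioffi \cite{Yu}. Conditions for its convergence to a Nash Equilibrium (NE) were obtained for sequential updates in \cite{Yu,LP}, for simultaneous updates in \cite{PartII}, and for both synchronous and asynchronous updates in \cite{SLS}.

Scutari, Palomar and Barbarossa \cite{SPB} treated all update orders and arbitrarily outdated measurements at once. Let $S(k)$ be the matrix of normalized cross gains on carrier $k$, and let $S^{\max}$ be the entrywise maximum of these matrices, where carriers that a user never employs may be discarded. Their main theorem gives convergence to a unique NE under the spectral radius condition
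\begin{equation}
\rho(S^{\max})<1. \tag{C1}\label{C1}
\end{equation}
This is the convergence condition recorded as the state of the art in \cite[Theorem 1]{SFPP}; see also the overviews \cite{HL,Wang}. Its weakness is that it combines peaks that occur at different frequencies, as if they all acted on one carrier. Uniqueness of the NE, in contrast, can be tested one carrier at a time: it holds if every $I+S(k)$ is positive definite \cite{LP,SFPP}. It is natural to ask which tests of this kind guarantee asynchronous convergence.

We answer this question through three results. Theorem \ref{T1} gives convergence under either of two new conditions. One is $\kappa<1$, for an index $\kappa$ that keeps the carriers separate, and the other contains \eqref{C1} as a special case. Theorem \ref{T2} shows that $\kappa=1$ is the exact threshold when the carriers may be measured at different times. It plays the role for waterfilling that the theorem of Chazan and Miranker \cite{CM} plays for linear iterations. Theorem \ref{T3} is a necessary and sufficient condition for a strict carrier-by-carrier test to guarantee convergence of the algorithm of \cite{SPB} itself.

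The proof in \cite{SPB} applies the asynchronous convergence theory of \cite{BT} to a contraction in a block-maximum norm. We keep the set-based viewpoint of \cite{BT}, but bound the range of each individual power. The key fact is that a single number, the range of a user's water level, controls all the coupling among its carriers.

Section \ref{S2} fixes the model. Section \ref{S3} states the convergence theorem and compares it with earlier conditions, Section \ref{S4} gives the converses, and Section \ref{S5} concludes. The proofs are in the appendices.

\section{System Model and Problem Formulation}\label{S2}

\subsection{System model}

We use the model and normalization of \cite{SPB}. The users form the set $\Omega=\{1,\dots,Q\}$. The coefficient $H_{qr}(k)$ from transmitter $r$ to receiver $q$ on carrier $k$ includes path loss and transmit power, and $H_{qq}(k)\ne0$. Set
\[
S_{qr}(k)=|H_{qr}(k)|^2/|H_{qq}(k)|^2\quad(r\neq q),\qquad S_{qq}(k)=0,
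\]
and let $\sigma_q(k)>0$ be the noise variance divided by $|H_{qq}(k)|^2$. We call any nonnegative square matrix with zero diagonal an \emph{interference matrix}. User $q$ chooses its powers in
\[
\mathscr P_q=\Big\{p_q\in\R^N:\ \sum_kp_q(k)=N,\quad 0\le p_q(k)\le p_q^{\max}(k)\Big\},
\]
where the masks $p_q^{\max}(k)\in[0,\infty]$ have sum greater than $N$.

Inequalities between vectors or matrices, and the positive part $(\cdot)^+$, are entrywise. We write $x\one_D$ for the vector equal to $x$ on $D$ and zero elsewhere.

\subsection{Problem formulation as a game}

The payoff of user $q$ is its rate
\[
\frac1N\sum_k\log\Big(1+\frac{p_q(k)}{y_q(k)}\Big),\qquad y_q(k)=\sigma_q(k)+\sum_rS_{qr}(k)p_r(k).
\]
Its best response to a noise-plus-interference vector $y$ is
\begin{equation}\label{WF}
\WF_q(y)(k)=[\mu-y(k)]_0^{p_q^{\max}(k)},
\end{equation}
where $[\cdot]_a^b$ denotes clipping to $[a,b]$ and the water level $\mu$ makes the total power equal to $N$. The level need not be unique, but the allocation is: it is the Euclidean projection of $-y$ onto $\mathscr P_q$ \cite{PartII}. An NE is a profile with $p_q=\WF_q(y_q)$ for all $q$. One always exists, by Brouwer's theorem.

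\section{Asynchronous Iterative Waterfilling}\label{S3}

A \emph{schedule} specifies an infinite set $\mathcal T_q$ of update times for each user. For $n\in\mathcal T_q$ it also specifies reading times $\tau^q_{r,k}(n)\in\{0,\dots,n\}$, which tend to infinity with $n$. At time $n$, user $q$ works with the measurement
\[
y_q^{(n)}(k)=\sigma_q(k)+\sum_rS_{qr}(k)\,p_r^{(\tau^q_{r,k}(n))}(k).
\]
We speak of \emph{link delays} if $\tau^q_{r,k}(n)$ does not depend on $k$, and of \emph{carrier delays} in the general case. Carrier delays arise, for instance, when a receiver scans the band instead of measuring all of it at once.

\begin{center}
\begin{minipage}{0.9\textwidth}
\hrule\smallskip
\textbf{Algorithm 1: Asynchronous IWFA}
\smallskip\hrule\smallskip
Fix $\alpha_q\in[0,1)$ and $p_q^{(0)}\in\mathscr P_q$. For $n=0,1,\dots$ and $q\in\Omega$, set
\[
p_q^{(n+1)}=\begin{cases}\alpha_qp_q^{(n)}+(1-\alpha_q)\WF_q(y_q^{(n)}),&n\in\mathcal T_q,\\ p_q^{(n)},&n\notin\mathcal T_q.\end{cases}
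\]
\hrule
\end{minipage}
\end{center}

With link delays, this is Algorithm 2 of \cite{SPB}, and it is Algorithm 1 of \cite{SPB} when all $\alpha_q=0$.

For an interference matrix with $\rho(S)<1$, let
\[
G(S)=S+S^2+\cdots=S(I-S)^{-1},
\]
and write $G(k)=G(S(k))$. Given weights $d_q(k)\ge0$, define the $Q\times Q$ matrix
\begin{equation}\label{Gbar}
\bar G_{qr}(d)=\frac{\sum_kG_{qr}(k)\min\{d_q(k),d_r(k)\}}{\sum_kd_q(k)},
\end{equation}
with row $q$ equal to zero if the denominator vanishes. The \emph{interference index} is
\[
\kappa=\sup_{d\ge0}\rho\big(\bar G(d)\big).
\]
We put $\kappa=\infty$ if $\rho(S(k))\ge1$ for some $k$. For a positive diagonal matrix $W$, let $\|x\|_W=\|W^{-1}x\|_2$; the same symbol denotes the induced matrix norm.

\begin{theorem}\label{T1}
Assume that $\rho(S(k))<1$ for all $k$. In each of the following cases the game has a unique NE, and Algorithm 1 converges to it for every initial profile, every schedule of the stated kind, and all $\alpha_q\in[0,1)$.

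\emph{(a)} The schedule has link delays or carrier delays, and
\begin{equation}
\kappa<1.\tag{C2}\label{C2}
\end{equation}

\emph{(b)} The schedule has link delays, and for some matrix $A\ge0$ with $\rho(A)<1$ and some positive diagonal $W$,
\begin{equation}
\big\|(I-A)^{-1}\big\|_W\ \max_k\big\|(S(k)-A)^+(I-S(k))^{-1}\big\|_W<1.\tag{C3}\label{C3}
\end{equation}

Moreover, suppose that for each $q$ the response $\WF_q(y)$ vanishes outside a set of carriers $\mathcal D_q$, for every measurement $y$ that feasible powers can produce with the given kind of delays. Then, in all the hypotheses, $S_{qr}(k)$ may be replaced by zero for $k\notin\mathcal D_q\cap\mathcal D_r$.
\end{theorem}

\begin{proof}
The range of a power is at most the range of the interference on that carrier plus a fraction $d_q(k)$ of the range of the water level. By power conservation, the range of the water level is at most the average range of the interference, weighted by the same fractions. Under either condition, these inequalities force all limiting ranges to vanish. The details are in Appendix \ref{A}.
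\end{proof}

To obtain tests that involve one carrier at a time, let $\omega_s(S)$ be the $\ell_s$ numerical radius of $G(S)$:
\[
\omega_s(S)=\sup_{x>0}\frac{\sum_qx_q^{s-1}(G(S)x)_q}{\sum_qx_q^s}\quad(1\le s<\infty),\qquad
\omega_\infty(S)=\max_q\sum_rG_{qr}(S).
\]
Set $\omega_s(S)=\infty$ if $\rho(S)\ge1$. Thus $\omega_1$ is the largest column sum of $G$, and $\omega_2$ is the largest eigenvalue of $(G+G^T)/2$.

\begin{corollary}\label{Cor1}
Fix $s\in[1,\infty]$ and a positive diagonal $W$, and let $\tilde S(k)=W^{-1}S(k)W$. Then $\kappa\le\max_k\omega_s(\tilde S(k))$. Each of the following conditions implies \eqref{C2}:
\begin{align}
&\omega_s(\tilde S(k))<1&&\text{for all }k;\tag{C4}\label{C4}\\
&\|\tilde S(k)\|_s<1/2&&\text{for all }k;\tag{C5}\label{C5}\\
&I-\tilde S(k)-\tilde S(k)^T\text{ is positive definite}&&\text{for all }k.\tag{C6}\label{C6}
\end{align}
Here $\|\cdot\|_s$ is the operator norm on $\ell_s$.
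\end{corollary}

\begin{proof}
See Appendix \ref{B}.
\end{proof}

\rem{Comparison with condition \eqref{C1}}\label{R1}
If \eqref{C1} holds, the choice $A=S^{\max}$ makes the left side of \eqref{C3} zero. Hence Theorem \ref{T1} contains Theorems 1 and 2 of \cite{SPB}, including their use of the sets $\mathcal D_q$.

The improvement can be arbitrarily large. Call a network a \emph{pairing network with gain $g$} if, on each carrier, the users are split into pairs, with cross gain $g$ in both directions within a pair and zero otherwise. Suppose that every pair occurs on some carrier and that no carrier can be discarded. Then \eqref{C1} requires $g<1/(Q-1)$, while \eqref{C5} requires only $g<1/2$.

Condition \eqref{C3} also covers channels that satisfy neither \eqref{C1} nor \eqref{C2}. Take $g=0.1$ in this network and add the flat gains $A_{qr}=0.6/(Q-1)$, $r\ne q$, on all carriers. With $W=I$, the left side of \eqref{C3} is at most $0.1/(0.4\cdot0.3)=5/6$. On the other hand, $\rho(S^{\max})=0.6+0.1(Q-1)>1$ for $Q\ge6$, and $\kappa\ge\rho(G(k))=7/3$.

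\rem{Physical interpretation}
With $W=I$ and $s=1$, condition \eqref{C5} limits the total interference that a transmitter generates on any one carrier, however much a receiver collects. With $s=\infty$ it limits what a receiver collects. This last case also follows from \cite{BT} and the elementary fact that waterfilling is $2$-Lipschitz in the maximum norm, and we claim no novelty for it. That argument does not apply for $s<\infty$, because an $\ell_s$ ball is not a product of sets belonging to the individual users.

\section{Two Converse Results: Carrier Delays and Link Delays}\label{S4}

In this section no carriers are discarded. We shall use the bounds
\begin{equation}\label{scale}
G(tS)\ge tG(S)\quad(t\ge1,\ \rho(tS)<1),\qquad G(tS)\le(1+o(1))G(S)\quad(t\downarrow1).
\end{equation}
The first follows from the series. The second holds because $G(tS)$ is continuous in $t$ and its zero pattern is fixed.

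\medskip\noindent\textbf{Carrier delays:}
The index $\kappa$ depends only on the set $\mathcal S=\{S(1),\dots,S(N)\}$, and it is monotone in that set. Indeed, giving a carrier zero weights deletes it from \eqref{Gbar}, while merging two carriers with the same matrix and adding their weights cannot decrease $\bar G(d)$. We may therefore write $\kappa(\mathcal S)$. A \emph{game over $\mathcal S$} is a game with the same $Q$ users, any number of carriers, and any noise levels and masks, in which every carrier has its matrix in $\mathcal S$.

\begin{theorem}\label{T2}
Fix a finite set $\mathcal S$ of $Q\times Q$ interference matrices and factors $\alpha_q\in[0,1)$. If $\kappa(\mathcal S)<1$, Algorithm 1 with carrier delays converges in every game over $\mathcal S$. If $\kappa(\mathcal S)>1$, there are a game over $\mathcal S$, an initial profile, and a schedule with bounded carrier delays for which it does not converge.
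\end{theorem}

\begin{proof}
The first claim is Theorem \ref{T1}(a). The second is proved in Appendix \ref{C}.
\end{proof}

By \eqref{scale}, it follows that \eqref{C2} holds \emph{if and only if}, for some $t>1$, the algorithm with carrier delays always converges in games over $t\mathcal S$.

\rem{Flat channels}\label{R3}
If $\mathcal S=\{S\}$ and $\rho(S)<1$, then $\bar G(d)\le G(S)$, with equality for constant positive $d$. So $\kappa=\rho(S)/(1-\rho(S))$, and the threshold is $\rho(S)=1/2$. In particular, \eqref{C1} does not protect against carrier delays.

\medskip\noindent\textbf{Link delays:}
We now return to the schedules of \cite{SPB}. A test that examines each carrier separately is described by the family of matrices that it accepts. We consider tests that are unaffected by renaming the users, by adding isolated users, and by placing noninteracting groups side by side.

\begin{definition}
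Let $\mathcal C$ be a family of interference matrices of arbitrary sizes. A game is \emph{built from $\mathcal C$} if, for each carrier $k$, the users can be ordered so that $S(k)$ is block diagonal, with every block zero or in $\mathcal C$. The family is \emph{strict} if each $S\in\mathcal C$ has a multiple $tS\in\mathcal C$ with $t>1$.
\end{definition}

Any family defined by a strict inequality for a continuous function of $S$ is strict.

\begin{theorem}\label{T3}
Let $\mathcal C$ be a strict family, and let all $\alpha_q$ equal a fixed $\alpha\in[0,1)$. The following are equivalent.
\begin{enumerate}
\item[\emph{(i)}] Algorithm 1 converges in every game built from $\mathcal C$, for every initial profile and every schedule with link delays.
\item[\emph{(ii)}] There is an $s\in[1,\infty]$ such that $\omega_s(S)<1$ for all $S\in\mathcal C$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor2}
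For every $g>1/2$ and $\alpha\in[0,1)$, there is a game on a pairing network with gain $g$ in which Algorithm 1, with all $\alpha_q=\alpha$, fails to converge for some initial profile and some schedule with bounded link delays. Hence the constant $1/2$ in \eqref{C5} cannot be increased for any $s$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{T3} and Corollary \ref{Cor2}]
See Appendix \ref{D}.
\end{proof}

\rem{Every exponent is needed}
Suppose that $n$ transmitters interfere with one receiver, each with gain $g$, and that there is no other interference. Then $G=S$, and $\omega_s$ lies between $\frac12gn^{1-1/s}$ and $gn^{1-1/s}$. The upper bound is $\|S\|_s$. For the lower bound with $s<\infty$, take $x=1$ at the receiver and $x=n^{-1/s}$ elsewhere. For the transposed matrix the same bounds hold with $n^{1/s}$ in place of $n^{1-1/s}$. Taking $n$ large shows that none of the families $\{S:\omega_s(S)<1\}$ contains another. They are strict by \eqref{scale}, so they are exactly the maximal strict families that guarantee convergence.

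\rem{The cost of outdated information}
For $1/2<g<1$, the matrices $I+S(k)$ in Corollary \ref{Cor2} are symmetric and positive definite. The NE is therefore unique, and the gains belong to the symmetric class for which Luo and Pang \cite{LP} proved convergence of the sequential IWFA. Their conclusion does not extend to outdated measurements, even with only one interferer per user on each carrier.

\section{Conclusion}\label{S5}

We have extended the convergence theorem of \cite{SPB} to conditions that take into account where in the band each interference occurs. The index $\kappa$ gives the exact threshold under carrier delays, and the tests $\omega_s<1$ are precisely the maximal strict carrier-by-carrier tests under link delays.

Both converses concern classes of games. They choose the noise, the masks and the number of carriers, and Theorem \ref{T3} also chooses the number of users. For one given game, or for a fixed number of users with link delays, our conditions are only sufficient, and we have not obtained an exact criterion. We also give no efficient method for computing $\kappa$ in general, although \eqref{C4} is easy to check for a given $W$ and $s\in\{1,2,\infty\}$.

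\bigskip\noindent{\Large\textbf{Appendix}}
\appendix

\section{Proof of Theorem \ref{T1}}\label{A}

\noindent\textbf{Range of the waterfilling mapping.}
The following estimate concerns a whole set of inputs. The extreme powers on different carriers may come from different inputs.

\begin{lemma}\label{L1}
Let $Y\subset\R^N$ be compact and nonempty. Put $X=\WF_q(Y)$ and
\[
\Delta(k)=\max_{x,x'\in X}\big(x(k)-x'(k)\big).
\]
Suppose that $\Delta$ vanishes outside $\mathcal D$. Let $U=\{(y-y')\one_{\mathcal D}:y,y'\in Y\}$ and $\eta(k)=\max_{v\in U}v(k)$. Then there are $m\ge0$, $d\in[0,1]^N$ and $u\in U$ such that
\begin{equation}\label{range}
\Delta(k)\le\eta(k)+m\,d(k)\quad\text{for all }k,\qquad m\sum_kd(k)\le\sum_kd(k)u(k).
\end{equation}
Furthermore, both $\|md\|_2$ and the Euclidean diameter of $X$ are at most $\max_{v\in U}\|v\|_2$.
\end{lemma}

\begin{proof}
The pairs $(y,\mu)$ in which $y\in Y$ and $\mu$ is a water level for $y$ form a compact set, because $0<N<\sum_kp_q^{\max}(k)$. Choose pairs $(y^+,\mu^+)$ and $(y^-,\mu^-)$ with the largest and the smallest level. Put
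\[
m=\mu^+-\mu^-,\qquad u=(y^+-y^-)\one_{\mathcal D},\qquad\delta=\WF_q(y^+)-\WF_q(y^-).
\]
Since $\sum_k\delta(k)=0$, it suffices for \eqref{range} to find, for each $k$, a number $d(k)\in[0,1]$ with
\begin{equation}\label{onek}
\Delta(k)\le\eta(k)+m\,d(k),\qquad d(k)(m-u(k))\le\delta(k).
\end{equation}
For $k\notin\mathcal D$ take $d(k)=0$. Now fix $k\in\mathcal D$ and drop it from the notation. Let $\underline y$ and $\overline y$ be the extreme values of this coordinate on $Y$, so that $\eta=\overline y-\underline y$. Write $\chi(t)=[t]_0^{p^{\max}}$ and
\[
t_0=\mu^--\overline y,\qquad t_1=\mu^--y^-,\qquad t_2=\mu^+-y^+,\qquad t_3=\mu^+-\underline y.
\]
Then $t_0\le t_1$, $t_2\le t_3$, and
\[
\Delta\le\chi(t_3)-\chi(t_0)\le\eta+m,\qquad\delta=\chi(t_2)-\chi(t_1),\qquad t_2-t_1=m-u.
\]
If $\delta\ge m-u$, then $d=1$ satisfies \eqref{onek}.

Suppose that $\delta<m-u$. Since $\chi$ is nondecreasing and $1$-Lipschitz, we have $t_1<t_2$ and $\delta\ge0$. Take $d=\delta/(m-u)\in[0,1)$. The interval $[t_1,t_2]$ is not contained in $[0,p^{\max}]$, so $\chi(t_0)=\chi(t_1)$ or $\chi(t_2)=\chi(t_3)$. Hence
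\[
\Delta\le\delta+\max\{\overline y-y^-,\ y^+-\underline y\}.
\]
Each term in the maximum is at most $\eta$. Each is also at most $\eta+u$, since $y^+=y^-+u$. So each is at most $\eta+du$, which gives $\Delta\le d(m-u)+\eta+du=\eta+md$. This proves \eqref{onek}.

By \eqref{range}, $\|md\|_2^2\le m^2\sum_kd(k)\le\langle md,u\rangle$, so $\|md\|_2\le\|u\|_2$. Finally, let $x=\WF_q(y)$ and $x'=\WF_q(y')$ with $y,y'\in Y$. The projection property gives $\|x-x'\|_2^2\le\langle x-x',y'-y\rangle$. Since $x-x'$ vanishes outside $\mathcal D$, the diameter bound follows.
\end{proof}

We prove the theorem in its general form, with the sets $\mathcal D_q$; one may always take $\mathcal D_q=\{1,\dots,N\}$.

\medskip\noindent\emph{Step 1: Limit sets.}
Fix a run of the algorithm and any NE $p^\star$. Let $L_q$ be the compact set consisting of $p_q^\star$ and all limit points of $p_q^{(n)}$. Let $Y_q$ be the compact set of vectors
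\[
y(k)=\sigma_q(k)+\sum_rS_{qr}(k)x_{r,k}(k),\qquad x_{r,k}\in L_r,
\]
where, for link delays, $x_{r,k}$ is required to be independent of $k$. Put $X_q=\WF_q(Y_q)$.

The reading times tend to infinity, so $\operatorname{dist}(y_q^{(n)},Y_q)\to0$ along $\mathcal T_q$. Let $e_n$ be the distance from $p_q^{(n)}$ to $\operatorname{conv}X_q$. Since $\WF_q$ is nonexpansive, $e_{n+1}\le\alpha_qe_n+o(1)$ for $n\in\mathcal T_q$, while $e_{n+1}=e_n$ otherwise. Thus $e_n\to0$. Also $p_q^\star\in X_q$, and therefore
\begin{equation}\label{limit}
L_q\subseteq\operatorname{conv}X_q.
\end{equation}
It remains to show that each $X_q$ is a single point. The run then converges to $p^\star$, and since $p^\star$ was arbitrary, the NE is unique.

Apply Lemma \ref{L1} to $Y_q$ and $\mathcal D_q$, and attach the subscript $q$ to the resulting objects. If $d_q=0$, reset $m_q$ to zero; this preserves all the conclusions. Put $z_q(k)=m_qd_q(k)$. We write $\Delta(k)$ and $z(k)$ for the vectors indexed by users. Every $v\in U_q$ has the form
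\begin{equation}\label{diff}
v(k)=\sum_rS_{qr}(k)\delta_{r,k}(k),
\end{equation}
where $\delta_{r,k}$ is a difference of two points of $L_r$, independent of $k$ for link delays. In \eqref{diff}, and from now on, $S_{qr}(k)$ is replaced by zero for $k\notin\mathcal D_q\cap\mathcal D_r$. This is legitimate because $v$ vanishes outside $\mathcal D_q$ and, by \eqref{limit}, the points of $L_r$ vanish outside $\mathcal D_r$.

By \eqref{limit}, $|\delta_{r,k}(k)|\le\Delta_r(k)$. So $\eta_q(k)\le(S(k)\Delta(k))_q$, and \eqref{range} yields $\Delta(k)\le S(k)\Delta(k)+z(k)$. Since $(I-S(k))^{-1}\ge0$,
\begin{equation}\label{resolvent}
\Delta(k)\le(I-S(k))^{-1}z(k),\qquad u_q(k)\le(G(k)z(k))_q.
\end{equation}

\noindent\emph{Step 2: Condition \eqref{C2}.}
Combining \eqref{range} and \eqref{resolvent} gives
\[
m_q\sum_kd_q(k)\le\sum_r\sum_kG_{qr}(k)d_q(k)d_r(k)m_r.
\]
As $d_q(k)d_r(k)\le\min\{d_q(k),d_r(k)\}$, we get $m\le\bar G(d)m$. Iterating and using $\rho(\bar G(d))<1$ gives $m=0$. By \eqref{resolvent}, every $\Delta(k)$ is zero.

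\medskip\noindent\emph{Step 3: Condition \eqref{C3}.}
Let $B(k)=(S(k)-A)^+$ and let $\gamma_q$ be the Euclidean diameter of $X_q$. Define
\[
\beta_q=\Big(\sum_k(B(k)\Delta(k))_q^2\Big)^{1/2},\qquad\xi=A\gamma+\beta.
\]
In \eqref{diff} we now have $\delta_{r,k}=\delta_r$, with $\|\delta_r\|_2\le\gamma_r$. Since $S(k)\le A+B(k)$,
\[
|v(k)|\le\sum_rA_{qr}|\delta_r(k)|+(B(k)\Delta(k))_q,
\]
so $\|v\|_2\le\xi_q$ for all $v\in U_q$. Lemma \ref{L1} gives $\gamma_q\le\xi_q$ and $\|z_q\|_2\le\xi_q$. The first bound implies $\xi\le A\xi+\beta$, and hence $\xi\le(I-A)^{-1}\beta$. Let $h$ be the maximum over $k$ in \eqref{C3}. The second bound and \eqref{resolvent} imply
\[
\|\beta\|_W^2=\sum_k\|B(k)\Delta(k)\|_W^2\le h^2\sum_k\|z(k)\|_W^2\le h^2\|\xi\|_W^2.
\]
Thus $\|\xi\|_W\le h\|(I-A)^{-1}\|_W\|\xi\|_W$. By \eqref{C3}, $\xi=0$, and so $\gamma=0$. \qed

\section{Proof of Corollary \ref{Cor1}}\label{B}

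Conjugating every $S(k)$ by $W$ conjugates $\bar G(d)$ by $W$, so we may take $W=I$. Let $\omega=\max_k\omega_s(S(k))$, which we may assume finite. For $s=\infty$, the row sums of $\bar G(d)$ are at most $\omega$, so $\kappa\le\omega$.

Let $s<\infty$ and suppose that $\lambda=\rho(\bar G(d))>0$. Take a nonzero $m\ge0$ with $\bar G(d)m=\lambda m$. Set $D(k,t)=\{q:m_q>0,\ d_q(k)>t\}$. Then
\begin{align*}
\lambda\sum_qm_q^s\sum_kd_q(k)
&=\sum_k\int_0^\infty\sum_{q,r\in D(k,t)}m_q^{s-1}G_{qr}(k)m_r\,dt\\
&\le\omega\sum_k\int_0^\infty\sum_{q\in D(k,t)}m_q^s\,dt
=\omega\sum_qm_q^s\sum_kd_q(k).
\end{align*}
The inequality follows by letting $x\to m\one_{D(k,t)}$ in the definition of $\omega_s$. The last sum is positive, since $m_q>0$ implies $d_q\ne0$. Hence $\lambda\le\omega$, and \eqref{C4} implies \eqref{C2}.

H\"older's inequality gives $\omega_s(S)\le\|G(S)\|_s$. Under \eqref{C5}, this is at most $\|S\|_s/(1-\|S\|_s)<1$. Under \eqref{C6}, $2x^TSx<\|x\|_2^2$ for all $x\ne0$. This gives $\rho(S)<1/2$ and $\|Sx\|_2<\|(I-S)x\|_2$, so $\|G(S)\|_2<1$. \qed

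\section{Proof of Theorem \ref{T2}}\label{C}

As in \cite{CM}, we sustain an oscillation by reading stored extreme values. Here the noise and masks must also be chosen so that the power constraints permit the oscillation and a single initial profile starts it.

\begin{lemma}\label{L2}
Fix $\alpha_q\in[0,1)$. Let $m\in\R_+^Q$, and let $(S_i,D_i,\eta_i)$ be a finite list of interference matrices, sets $D_i\subseteq\Omega$, and vectors $\eta_i\in\R_+^Q$. Put
\[
\Delta_i=\eta_i+m\one_{D_i},\qquad V=\{q:\Delta_{iq}>0\text{ for some }i\}.
\]
Assume that $V\ne\emptyset$ and
\begin{equation}\label{surplus}
\eta_i\le S_i\Delta_i\quad\text{for all }i,\qquad\sum_{i:\,q\in D_i}(\eta_{iq}-m_q)>0\quad\text{for all }q\in V.
\end{equation}
Then Algorithm 1 has a nonconvergent run with bounded carrier delays in some game over $\{S_i\}$.
\end{lemma}

\begin{proof}
We allow noise levels of either sign and give all users a common budget $\Pi$. Adding a constant to all noise levels makes them positive without changing any response. Rescaling all powers, masks and noise levels by one factor then restores the normalization of Section \ref{S2}. We shall use a comparison principle that is immediate from \eqref{WF}: if the powers at a trial water level sum to at most the budget, the response is entrywise at least these powers; if they sum to at least the budget, it is at most these powers.

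\medskip\noindent\emph{Step 1: The game.}
Let $c=\max_{i,q}\Delta_{iq}>0$. Repeat the list until
\[
\sum_{i:\,q\in D_i}\eta_{iq}\ge\nu_qm_q+4c\quad(q\in V),\qquad\text{where }\nu_q=|\{i:q\in D_i\}|.
\]
Let $M$ be the length of the repeated list, $\varepsilon=c/(2M)$ and $K=\max_q\sum_i\Delta_{iq}$. Put $E_q=\nu_qm_q+2c$ for $q\in V$ and $E_q=0$ otherwise. Then $E_q\le\sum_i\Delta_{iq}\le K$.

The game has $M$ main carriers, with matrices $S_i$, and auxiliary carriers $a_1,\dots,a_Q,b$, with matrices taken from the list. For $q\in V$, we give $a_q$ a matrix whose $q$th row is nonzero; one exists by \eqref{surplus}. The parameters of user $q$ are as follows.
\[
\begin{array}{c|cccc}
\text{carrier}&i\ (\text{main})&a_q&a_r\ (r\ne q)&b\\\hline
\text{mask}&\Delta_{iq}&K&\Pi&\Pi-K-E_q\\
\text{noise}&m_q-\Delta_{iq}&-c-K&\Lambda&-\Lambda
\end{array}
\]
Initially, each user $q$ divides its budget equally among the carriers $a_r$, $r\ne q$. Choose $\Pi>2K$ so large that every $q\in V$ initially receives interference at least $m_q+c+K$ on $a_q$.

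The mask on $b$ is less than $\Pi$, and the masks on $b$, $a_q$ and the main carriers add up to at least $\Pi$. Interference is bounded independently of $\Lambda$. Hence, for large $\Lambda$, every response of user $q$ fills $b$ and leaves the carriers $a_r$, $r\ne q$, empty. Fix such a $\Lambda$. The remaining power $K+E_q$ is waterfilled over $a_q$ and the main carriers. At level $\mu$ and measured interference $\iota$, main carrier $i$ receives
\[
[\mu-m_q+\Delta_{iq}-\iota]_0^{\Delta_{iq}}.
\]

\noindent\emph{Step 2: Three responses.}
Call a reading of main carrier $i$ by user $q$ \emph{low} if $\iota\le\varepsilon$, and \emph{high} if $\iota\ge\eta_{iq}-\varepsilon$. The following claims are trivial for $q\notin V$, whose main masks are zero, so let $q\in V$.

(0) \emph{The response to the initial profile fills every main carrier.} At level $m_q$, carrier $a_q$ is empty and the main carriers are full. They use at most $K$, so the comparison principle applies.

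For the next two claims, assume that the measured interference on $a_q$ is at most $\varepsilon$. Then $a_q$ receives exactly $K$ at every level $\mu\ge-\varepsilon$.

(1) \emph{If main carrier $j$ is read low and all the others high, the response fills $j$.} At level $m_q+\varepsilon$, carrier $j$ is full and receives at most $c$. Every other main carrier receives at most $\Delta_{iq}-\eta_{iq}+2\varepsilon$. The main total is at most $c+\nu_qm_q+2\varepsilon M=E_q$.

(2) \emph{If main carrier $j$ is read high and all the others low, the response leaves $j$ empty.} At level $-\varepsilon$, carrier $j$ is empty, and every other main carrier with $q\in D_i$ receives at least $\eta_{iq}-2\varepsilon$. The main total is at least $\sum_{i:\,q\in D_i}\eta_{iq}-c-2\varepsilon M\ge E_q$.

\medskip\noindent\emph{Step 3: The schedule.}
All users update at every time. A \emph{phase} consists of $T$ consecutive updates that use the same readings. At the end of a phase, each power of user $q$ is within $\alpha_q^T\Pi$ of its response. Choose $T$ so that these errors are less than $c/3$ and change no interference level by more than $\varepsilon$.

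The first phase reads the initial profile. For every receiver, each main carrier is low at time $0$ and, by (0) and \eqref{surplus}, high at time $T$. All later phases read the auxiliary carriers at the start of the phase. User $q$ then measures interference at most $\varepsilon$ on $a_q$, because the responses of the other users leave $a_q$ empty.

Group the later phases into rounds of $2M$. For each main carrier $j$, a round contains one phase in which all users read as in (1), and one in which they all read as in (2). After the former, $j$ is high for every receiver, since $S_j\Delta_j\ge\eta_j$. After the latter, it is low for every receiver. The first round takes its main readings from times $0$ and $T$, and every later round takes them from the preceding round. The delays are bounded. A power with $\Delta_{jq}=c$ is above $2c/3$ and below $c/3$ infinitely often, so the run does not converge.
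\end{proof}

We now prove the theorem. If some $S\in\mathcal S$ has $\rho(S)\ge1$, apply Lemma \ref{L2} with $m=0$ and the single triple $(S,\Omega,\eta)$, where $\eta$ is a nonnegative Perron vector of $S$.

Otherwise choose $d$ with $\lambda=\rho(\bar G(d))>1$. By perturbing its positive entries and rescaling, we may assume that $d$ has integer entries. Let $m\ge0$ be a Perron vector of $\bar G(d)$. For each $k$ and each integer $t$ with $1\le t\le\max_qd_q(k)$, form the triple
\[
S_i=S(k),\qquad D_i=\{q:d_q(k)\ge t\}\cup\{q:m_q=0\},\qquad\eta_i=G(k)(m\one_{D_i}).
\]
Then $\Delta_i=(I-S_i)^{-1}(m\one_{D_i})$, so $\eta_i=S_i\Delta_i$. If $m_q>0$, then $d_q\ne0$, so $q\in V$, and \eqref{Gbar} gives
\[
\sum_{i:\,q\in D_i}(\eta_{iq}-m_q)=(\lambda-1)m_q\sum_kd_q(k)>0.
\]
If $m_q=0$ and $q\in V$, the same sum equals $\sum_i\Delta_{iq}>0$. Lemma \ref{L2} applies. \qed

\section{Proof of Theorem \ref{T3} and Corollary \ref{Cor2}}\label{D}

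We first show that link delays can reproduce carrier delays in a larger network.

\begin{lemma}\label{L3}
Suppose that a game has a nonconvergent run with bounded carrier delays. Then there is a game with a nonconvergent run with bounded link delays, whose matrix on carrier $k$ is, up to the order of the users, a direct sum of copies of $S(k)$.
\end{lemma}

\begin{proof}
Choose an integer $L>NQ$. The new users are the pairs $(q,h)\in\Omega\times\mathbb Z_L$. User $(q,h)$ inherits the noise, masks, initial allocation, update times and factor $\alpha_q$ of user $q$. On carrier $k$, split the users into the $L$ groups
\[
\{(q,h+kq):q\in\Omega\},\qquad h\in\mathbb Z_L.
\]
Each group has matrix $S(k)$, and different groups do not interact.

Two distinct users share a group on at most one carrier, because $0<|(k-k')(q-r)|<L$ when $k\ne k'$ and $q\ne r$. Give the link between them the reading times that the original run uses on that carrier. Give all other links zero delay. By induction on time, every user $(q,h)$ follows the trajectory of user $q$.
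\end{proof}

For Corollary \ref{Cor2}, take $\mathcal S=\big\{\big(\begin{smallmatrix}0&g\\g&0\end{smallmatrix}\big)\big\}$. By Remark \ref{R3} and the definition of $\kappa$, we have $\kappa>1$ whenever $g>1/2$. Theorem \ref{T2} and Lemma \ref{L3} give the required pairing network. Its matrices have norm $g$ on every $\ell_s$.

We turn to Theorem \ref{T3}. The value of $\omega_s$ on a direct sum is its maximum on the blocks, so (ii) implies (i) by Corollary \ref{Cor1}.

Suppose that (ii) fails. If some $S\in\mathcal C$ has $\rho(S)\ge1$, then Theorem \ref{T2} and Lemma \ref{L3} show that (i) fails. So assume $\rho(S)<1$ throughout $\mathcal C$. By strictness and \eqref{scale},
\begin{equation}\label{bad}
\text{for every }s\in[1,\infty]\text{ there is }S\in\mathcal C\text{ with }\omega_s(S)>1.
\end{equation}
We shall combine finitely many of these matrices into a list satisfying \eqref{surplus}.

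\medskip\noindent\emph{Step 1: Finitely many patterns cover all real exponents.}
A \emph{pattern} is a pair $(S,x)$ with $S\in\mathcal C$ and $x>0$. Writing $G=G(S)$, call $(Gx)_q-x_q$ the \emph{surplus} of index $q$, and define
\[
\phi(s)=\sum_qx_q^{s-1}\big((Gx)_q-x_q\big),\qquad s\in\R.
\]

By \eqref{bad} with $s=1$, some $G$ has a column $r$ with sum greater than one. This column has a positive off-diagonal entry, since column $r$ of $S$ is nonzero. Pattern 1 has $x_r=1$ and all other entries equal to a small $\epsilon>0$. For small enough $\epsilon$, we have $\phi_1(1)>0$, and the indices with the smaller value of $x$ have positive total surplus. Hence $\phi_1(s)>0$ for all $s\le1$.

By \eqref{bad} with $s=\infty$, some $G$ has a row $q$ with sum greater than one. Pattern 2 has $x_q=1+\epsilon$ and all other entries equal to $1$. For small $\epsilon$, index $q$ has positive surplus. Hence $\phi_2$ is increasing, and $\phi_2(s_1)>0$ for some $s_1>1$.

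For each $s\in[1,s_1]$, \eqref{bad} supplies a pattern with $\phi(s)>0$. By compactness, we obtain finitely many patterns, indexed by $a$ and including the first two, such that $\max_a\phi_a>0$ on $[1,s_1]$.

Round all entries of these patterns down to integer powers of a number $\theta>1$. For $\theta$ close enough to $1$, the first two patterns still take exactly two values, and their two surplus inequalities persist. So do the inequalities $\phi_1(1)>0$, $\phi_2(s_1)>0$, and $\max_a\phi_a>0$ on $[1,s_1]$. Therefore $\max_a\phi_a>0$ on all of $\R$ after rounding. Finally, rescale each $x$ so that its smallest entry is $1$, which changes no signs.

Say that an index is at \emph{level} $j$ if its entry is $\theta^j$. Let $e_a$ be the top level of pattern $a$, and let $c_{aj}$ be its total surplus at level $j$. Define
\[
f_a(v)=\sum_{j=0}^{e_a}c_{aj}v^j(1-v)^{e_a-j},\qquad0\le v\le1.
\]
For $0<v<1$ we have $f_a(v)=(1-v)^{e_a}\phi_a(s)$, where $\theta^{s-1}=v/(1-v)$. Also $f_1(0)=c_{1,0}>0$ and $f_2(1)=c_{2,e_2}>0$. With $h_a=\max\{f_a,0\}$, it follows that
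\begin{equation}\label{positive}
\min_{0\le v\le1}\sum_ah_a(v)f_a(v)>0.
\end{equation}

\noindent\emph{Step 2: Positive surplus at every level.}
This step adapts P\'olya's argument for positive polynomials \cite{Polya}. Multiplying the vector of pattern $a$ by $\theta^i$ produces a pattern with surplus $\theta^ic_{aj}$ at level $i+j$. For a large integer $n$ and $0\le i\le n-e_a$, give this shifted pattern the weight
\[
\theta^{-i}\binom{n-e_a}{i}h_a(i/n)\ge0.
\]
Only the levels $0,\dots,n$ occur. The weighted total surplus at level $\ell$ is
\[
F_\ell=\sum_a\sum_jc_{aj}\binom{n-e_a}{\ell-j}h_a\Big(\frac{\ell-j}n\Big),
\]
where terms with $\ell-j\notin[0,n-e_a]$ are zero. Writing $(t)_j=t(t-1)\cdots(t-j+1)$, we have
\[
\binom{n-e_a}{\ell-j}\Big/\binom n\ell=\frac{(\ell)_j(n-\ell)_{e_a-j}}{(n)_{e_a}}=\Big(\frac\ell n\Big)^j\Big(1-\frac\ell n\Big)^{e_a-j}+O(1/n),
\]
uniformly in $0\le\ell\le n$. Since each $h_a$ is uniformly continuous,
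\[
F_\ell\Big/\binom n\ell=\sum_ah_a(\ell/n)f_a(\ell/n)+o(1),
\]
again uniformly. By \eqref{positive}, all $F_\ell$ are positive for large $n$. Fix such an $n$, approximate the weights by nonnegative rationals, and clear denominators. We obtain a finite list of patterns whose total surplus is positive at each level $0,\dots,n$.

\medskip\noindent\emph{Step 3: The network.}
Let $J$ be the largest size of a matrix in the list. Create $J$ users at each level $\ell$, with $m_q=\theta^\ell$. For every pattern in the list, assign its indices to distinct users of the corresponding levels. Let $D_i$ be the set of these users, let $S_i$ be the matrix of the pattern extended by zeros, and put $\eta_i=G(S_i)(m\one_{D_i})$. Then $\eta_i=S_i\Delta_i$, and $\eta_{iq}-m_q$ is the surplus of the index assigned to $q\in D_i$.

Replace each triple by its images under all permutations of the users that preserve levels. The sum $\sum_{i:\,q\in D_i}(\eta_{iq}-m_q)$ is now the same for all users at one level. Its total over that level is positive by Step 2, so it is positive for every user. Thus \eqref{surplus} holds. Lemmas \ref{L2} and \ref{L3} give a game built from $\mathcal C$ that has a nonconvergent run with link delays. Hence (i) fails. \qed

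\end{document}
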